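\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ulim}{\lim\nolimits_{\mathfrak U}}

\begin{document}
\title[Bloch's principle for semi-abelian varieties]{A short proof of Bloch's principle for subvarieties of semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yamanoi's theorem on sequences of holomorphic discs in a subvariety of a semi-abelian variety.
The differential polynomials which are very small along the derivatives of the discs form a prime differential ideal.
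Over its residue field, Kolchin's Galois group of the logarithmic differential equation supplies the subgroup that the theorem requires.
The analysis is confined to two elementary lemmas in one complex variable.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bloch's principle predicts that a degeneracy theorem for holomorphic maps on the plane has a counterpart for sequences of maps on a disc.
Montel's normality criterion corresponds in this way to Picard's theorem.
The work of Bloch \cite{Blo1} and Cartan \cite{Car} on zero-free functions with vanishing sum corresponds to Borel's theorem.
Accounts of the principle and of these results may be found in \cite{Zal} and \cite[Ch.~VIII]{Lan}.
For semi-abelian varieties, the theorem on the plane was obtained in \cite{Blo2}, \cite{O}, \cite{Ka} and \cite{N81}.

\begin{thm}[Bloch, Ochiai, Kawamata, Noguchi]\label{thm:plane}
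The Zariski closure of an entire curve in a semi-abelian variety is a translate of a semi-abelian subvariety.
\end{thm}

Its counterpart on the unit disc $\D$ was found by Yamanoi \cite[Thm~1.2]{Y26}.
We need some terminology to state it.
Write $\D(s)=\{|z|<s\}$.
A property holds for \emph{$\gamma$-almost all} $z\in\D(s)$ if the points where it fails can be covered by at most countably many closed discs whose radii add up to less than $\gamma$.
An \emph{equivariant compactification} of a semi-abelian variety $A$ is a complete variety $\overline A$ which contains $A$ as a dense open subset and to which the translation action of $A$ extends.
It need not be normal or projective.
For a semi-abelian subvariety $B\subset A$, let $\varpi_B:A\to A/B$ be the quotient map.
For a Zariski closed set $Z\subset\overline A$, put
$$
\Sp_BZ=\bigcap_{b\in B}(Z+b)=\{x\in\overline A\ ;\ x+B\subset Z\}.
$$

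\begin{thm}[Yamanoi]\label{thm:main}
Given a semi-abelian variety $A$, a closed algebraic subvariety $X\ne A$ and holomorphic maps $f_n:\D\to X$ $(n\in\mathbb N)$, one can find a semi-abelian subvariety $B\ne A$ and indices $n_1<n_2<\cdots$ for which the following hold.
\begin{enumerate}
\item The maps $\varpi_B\circ f_{n_k}$ tend locally uniformly to a holomorphic map $\D\to A/B$.
\item Suppose that $\overline A$ is an equivariant compactification of $A$, that $\overline X$ is the closure of $X$ in it, and that $U\subset\overline A$ is an open set containing $\Sp_B\overline X$.
Fix $0<s<1$ and $\gamma>0$.
If $k$ is large enough, then $f_{n_k}(z)\in U$ for $\gamma$-almost all $z\in\D(s)$.
\end{enumerate}
\end{thm}

From this theorem Yamanoi deduces Theorem \ref{thm:plane}, the pseudo-Kobayashi hyperbolicity of subvarieties of log general type in $A$, and a sharpening of Cartan's theorem.
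He had treated hyperbolicity for abelian varieties earlier in \cite{Y19}.
Eremenko, Xu and Zhang \cite{EXZ} have recently used Wronskians to prove the modified Cartan conjecture, a related statement which concerns tori and has its conclusion on a smaller disc.
The only proof of Theorem \ref{thm:main} known to us is the one in \cite{Y26}, a paper of more than 170 pages.
It combines Nevanlinna theory on Demailly jet towers and their blow-ups with flattening and Hilbert schemes.

The purpose of this paper is to prove Theorem \ref{thm:main} without these tools.
Suppose that the derivatives $f_n':\D\to\Lie A$ are unbounded on some compact set.
The differential polynomials which are very small along $f_n'$ form a prime differential ideal.
Hence the sequence $(f_n')$ defines an element $\eta$ of $\Lie A\otimes F$, where $F$ is an abstract differential field.
Let $G\subset A$ be the Galois group of the equation which prescribes $\eta$ as logarithmic derivative.
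This group is non-trivial, because logarithmic derivatives are much smaller than $f_n'$.
It preserves the set of initial values whose solutions stay in $\overline X$, and the Nullstellensatz turns this fact into the statement that $f_n$ is very close to $\Sp_G\overline X$.
We then discard the component of $f_n'$ along $G$ and repeat the argument, at most $\dim A$ times.

Several ideas come from earlier work.
Recovering a map algebraically from its derivatives is the method of Bloch and Ochiai.
Taking algebraic limits of the jets of $f_n$, and enlarging a subgroup step by step, both occur in \cite{Y26} in a different form.
The group $G$ is due to Kolchin \cite[Ch.~VI]{Kol}; see \cite{Bui} and \cite{Pil} for the geometric language in which we present it.
Lemma \ref{lem:integral} is an algebraic form of Noguchi's lemma on logarithmic derivatives \cite{N81}.
The two lemmas of Section \ref{sec:est} are weak forms of Borel's growth lemma and of the Bloch--Cartan estimates (cf.\ \cite[Ch.~VIII]{Lan}, \cite[Sec.~2]{EXZ}).
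The field $\C_L$ of Section \ref{sec:statement} is a variant of Robinson's asymptotic field \cite{LR}.
We prove what we need of all these, and no result of \cite{Y26} or \cite{Y19} is used.

The paper is arranged as follows.
Section \ref{sec:diff} contains the differential algebra.
In Section \ref{sec:statement} we state the inductive step, Proposition \ref{pro:step}.
It is proved in Section \ref{sec:proofstep}, after the estimates of Section \ref{sec:est}.
Section \ref{sec:proofmain} derives Theorem \ref{thm:main} from it.
Appendix \ref{sec:app} recalls the standard facts on semi-abelian varieties and proves two lemmas on their compactifications.

\begin{conv}
We fix a Hermitian inner product on $\Lie A$ and a basis $e_1,\dots,e_d$, where $d=\dim A$.
The tangent bundle of $A$ is trivialized by translations.
Thus a holomorphic map $g:\D\to A$ has a derivative $g':\D\to\Lie A$, and
\begin{equation}\label{eq:int}
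g(z)=g(z_0)+\exp\int_{z_0}^z g'(\zeta)\,d\zeta .
\end{equation}
If $A$ acts on a variety $W$, then $v\in\Lie A$ induces a derivation $\partial_v$ of $\mathcal O_W$.
For a scalar or vector valued function $h$, we put $\|h\|_r=\max_{|z|\le r}|h(z)|$.

We also fix a non-principal ultrafilter $\mathfrak U$ on $\mathbb N$.
A statement holds \emph{for most $n$} if the set of $n$ for which it holds belongs to $\mathfrak U$.
Sequences need only be defined for most $n$.
Every sequence in a compact Hausdorff space, such as $\overline A$ or $[0,\infty]$, has a limit $\ulim$ along $\mathfrak U$.
\end{conv}

\section{Differential fields}\label{sec:diff}

Let $F\supset\C$ be a field with a $\C$-linear derivation $\delta$, and fix $\eta=\sum_i e_i\otimes\eta_i\in\Lie A\otimes F$.
The derivation extends uniquely to an algebraic closure $K$ of $F$.
Its kernel $K_0\subset K$ is an algebraically closed field.

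\subsection{Stable sets}
Let $W$ be a complex variety on which $A$ acts.
For an affine open set $\Spec S\subset W$, define a derivation of $S\otimes K$ by
\begin{equation}\label{eq:D}
D(\phi\otimes u)=\phi\otimes\delta u+\sum_{i=1}^d\partial_{e_i}\phi\otimes\eta_iu .
\end{equation}
These derivations glue to a derivation of the structure sheaf of $W_K$.
We call a Zariski closed set $Y\subset W_K$ \emph{stable} if $D$ preserves its radical ideal sheaf.

If a derivation of a Noetherian $\mathbb Q$-algebra preserves an ideal, then it preserves the radical of that ideal and the minimal primes over it (cf.\ \cite[Ch.~I]{Kap}).
Stable sets therefore have the following properties.
\begin{enumerate}
\item[(S1)] The zero set of an ideal sheaf preserved by $D$ is stable.
So are intersections and irreducible components of stable sets, and products of stable sets for the diagonal action.
\item[(S2)] Under an equivariant morphism defined over $K_0$, inverse images and closures of images of stable sets are stable.
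Indeed, pull-back by such a morphism commutes with $D$.
\item[(S3)] If $A$ acts trivially on $W$, then every stable set is defined over $K_0$.
\end{enumerate}
To see (S3), let $J\subset S\otimes K$ be the ideal of the stable set, and let $V\subset S$ be a finite dimensional subspace with a chosen basis.
Then $J\cap(V\otimes K)$ is a subspace of $K^{\dim V}$ preserved by $\delta$.
Take its basis in reduced echelon form.
The derivative of a basis vector lies in the subspace and has zero entries at all pivots, so it vanishes.
Hence $J$ is spanned by elements of $S\otimes K_0$.

\subsection{Logarithmic derivatives}
A point $p\in A(K)$ carries the tangent vector $\phi\mapsto\delta(\phi(p))$, where $\phi$ runs over the local functions of the complex variety $A$.
Translating it to the origin gives the \emph{logarithmic derivative} $\ell(p)\in\Lie A\otimes K$.
The map $\ell$ commutes with $\mathrm{Gal}(K/F)$.
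It is additive, since an invariant $1$-form $\omega$ pulls back to $p_1^*\omega+p_2^*\omega$ under addition.
If $\{p\}$ is stable, then $\ell(p)=\eta$, as one sees by applying $D$ to $\phi-\phi(p)$.
The same applies to the quotients of $A$.

Let $F_{\log}\subset F$ be the $\C$-algebra generated by all $\delta u/u$ with $u\in F^\times$.

\begin{lem}\label{lem:integral}
For $q\in A(F)$ and a linear form $\lambda$ on $\Lie A$, the element $\lambda(\ell(q))$ is integral over $F_{\log}$.
\end{lem}

\begin{proof}
The integral closure of $F_{\log}$ in $F$ is the intersection of the valuation rings $\mathfrak o$ of $F$ containing $F_{\log}$ \cite[Cor.~5.22]{AM}.
Fix such a ring.
From $\delta u=u\cdot(\delta u/u)$ we get $\delta\mathfrak o\subset\mathfrak o$.

Let $\pi:A\to A_0$ be the abelian quotient, with kernel $T=\mathbb G_m^l$.
Since $A_0$ is complete, $\pi(q)$ is an $\mathfrak o$-point of $A_0$.
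Since $\mathfrak o$ is local, it is an $\mathfrak o$-point of some affine open set $\Omega\subset A_0$ for which $\pi^{-1}(\Omega)=T\times\Omega$.
Let $t_1,\dots,t_l$ be the coordinates of $T$, and let $\omega$ be the invariant $1$-form given by $\lambda$.
For suitable $c_i\in\C$, the form $\omega-\sum c_i\,dt_i/t_i$ vanishes on the fibers of $\pi$.
It is also $T$-invariant, so it is the pull-back of a form $\sum\phi_j\,d\psi_j$ with $\phi_j,\psi_j\in\mathcal O(\Omega)$.
Therefore
$$
\lambda(\ell(q))=\sum_ic_i\frac{\delta(t_i(q))}{t_i(q)}+\sum_j\phi_j(\pi(q))\,\delta\bigl(\psi_j(\pi(q))\bigr)\in\mathfrak o .\qedhere
$$
\end{proof}

\subsection{Kolchin's group}

\begin{lem}\label{lem:kolchin}
There is a semi-abelian subvariety $G\subset A$ such that:
\begin{enumerate}
\item for every complex variety $W$ with an action of $A$, all stable subsets of $W_K$ are $G$-invariant;
\item $\lambda(\eta)$ is integral over $F_{\log}$ for every linear form $\lambda$ on $\Lie A$ which vanishes on $\Lie G$.
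\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be a minimal non-empty stable subset of $A_K$.
It is irreducible by (S1).
Hence the closed subgroup generated by $H-H$ is connected.
By Appendix \ref{sec:app} it equals $G_K$ for a semi-abelian subvariety $G\subset A$.

(1) Let $Y\subset W_K$ be stable, and let $\Sigma$ be the closure of $Y-H$.
The map $W\times A\to W$, $(w,h)\mapsto w-h$, is equivariant for the diagonal action on the source and the trivial action on the target.
By (S1)--(S3), $\Sigma$ is defined over $K_0$.
As $Y-H$ contains a dense open subset of $\Sigma$, the $K_0$-points $w$ lying in $Y-H$ are dense in $\Sigma$.
For such a point $w$, the set $\{h\in H\ ;\ w+h\in Y\}$ is non-empty.
It is stable by (S1) and (S2), applied to $h\mapsto w+h$, so it is all of $H$.
Thus $w+H\subset Y$, and by density $\Sigma+H\subset Y$.
In particular $Y+(H-H)\subset Y$, which gives (1).

(2) The image of $H$ in $(A/G)_K$ is a single point $p$, and it is stable by (S2).
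Hence $\ell(p)$ is the image $\bar\eta$ of $\eta$ in $\Lie(A/G)\otimes F$.
The sum $q$ of the $m$ Galois conjugates of $p$ lies in $(A/G)(F)$ and satisfies $\ell(q)=m\bar\eta$.
Now apply Lemma \ref{lem:integral} to $A/G$.
\end{proof}

\section{Enlarging the subgroup: Statement of Proposition \ref{pro:step}}\label{sec:statement}

\begin{defn}
A \emph{scale} is a sequence $L=(L_n)$ of positive numbers with $\ulim L_n=\infty$.
A sequence $(c_n)$ in $\C$ is \emph{moderate} if, for some $N$, we have $|c_n|\le\exp(L_n^N)$ for most $n$.
It is \emph{negligible} if, for each $N$, we have $|c_n|\le\exp(-L_n^N)$ for most $n$.
\end{defn}

The moderate sequences form a ring, and the negligible ones form an ideal in it.
Since $\mathfrak U$ is an ultrafilter, a sequence which is not negligible has a moderate reciprocal.
The quotient ring is therefore a field, which we denote by $\C_L$.

Fix an equivariant compactification $\overline A$ and a finite covering of it by affine open sets, which we call \emph{charts}.

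\begin{defn}
Let $g_n:\D\to A$ be holomorphic, let $z_n\in\D$, and put $x=\ulim g_n(z_n)\in\overline A$.
We say that $(g_n)$ is \emph{$L$-tangent} to a Zariski closed set $Z\subset\overline A$ at $(z_n)$ if the sequence
$$
\bigl((\phi\circ g_n)^{(j)}(z_n)\bigr)_n
$$
is negligible for every chart $\Spec S$ containing $x$, every $\phi\in S$ vanishing on $Z$, and every $j\ge0$.
\end{defn}

This condition implies $x\in Z$, by the case $j=0$.
It also implies $L'$-tangency for any scale $L'$ such that $L_n'\le L_n$ for most $n$.

For a semi-abelian subvariety $C\subset A$, let $\pr_C$ be the orthogonal projection of $\Lie A$ onto $(\Lie C)^\perp$.

\begin{pro}\label{pro:step}
Let $C\subset A$ be a semi-abelian subvariety and let $Z\subset\overline A$ be a $C$-invariant Zariski closed set.
Let $0<a<b<1$, and let $y_n:\D\to(\Lie C)^\perp$ be holomorphic maps with $\ulim\|y_n\|_a=\infty$.
Then one can find
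\begin{itemize}
\item a scale $L$ with $\|y_n\|_a\le e^{L_n}\le\|y_n\|_b$ for most $n$,
\item a semi-abelian subvariety $C'\supsetneq C$ of $A$,
\item finite unions $E_n$ of closed discs, with sum of radii at most $L_n^{-2}$,
\end{itemize}
for which the following is true.
Let $z_n\in\D(a)\setminus E_n$, and let $g_n,\tilde g_n:\D\to A$ be holomorphic maps with
$$
g_n'=y_n,\qquad\tilde g_n'=\pr_{C'}\circ y_n,\qquad\tilde g_n(z_n)=g_n(z_n).
$$
If $(g_n)$ is $L$-tangent to $Z$ at $(z_n)$, then $(\tilde g_n)$ is $L$-tangent to $\Sp_{C'}Z$ at $(z_n)$.
\end{pro}

\section{Estimates in one complex variable}\label{sec:est}

\begin{lem}\label{lem:growth}
Let $0<a<b<1$, and let $y:\D\to\Lie A$ be holomorphic with $(b-a)\log\|y\|_a\ge8$.
Then there is $r\in[a,b)$ such that $L=\log\|y\|_r$ satisfies
$$
r+4/L<b,\qquad\log\|y\|_{r+4/L}\le2L .
$$
\end{lem}

\begin{proof}
Let $r$ be a maximum point of $(b-t)\log\|y\|_t$ on $[a,b]$.
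Then $(b-r)L\ge8$, so $t=r+4/L$ satisfies $b-t\ge(b-r)/2>0$.
By maximality, $\log\|y\|_t\le(b-r)L/(b-t)\le2L$.
\end{proof}

In the next lemma we can afford to lose any fixed power of $ML$.
For this reason, discs of equal radii about the zeros suffice as an exceptional set.

\begin{lem}\label{lem:lower}
There is an absolute constant $c$ with the following property.
Let $L\ge2$, $M\ge1$ and $0<\rho<1-2/L$.
Let $h$ be a holomorphic function on $\D$ with
$$
\log\|h\|_{\rho+2/L}\le M,\qquad\log\|h\|_\rho\ge-M .
$$
Then outside finitely many closed discs, with sum of radii at most $L^{-2}$, we have
$$
\log|h(z)|\ge-(ML)^c,\qquad|h'(z)/h(z)|\le(ML)^c\qquad(|z|\le\rho).
$$
\end{lem}

\begin{proof}
Put $R=\rho+2/L$.
Let $\zeta_1,\dots,\zeta_m$ be the zeros of $h$ in $|z|\le\rho+1/L$, repeated according to multiplicity, and put $\beta_j(z)=R(z-\zeta_j)/(R^2-\overline{\zeta_j}z)$.
Write
$$
u:=M-\log|h|=v+\sum_{j=1}^m\log\frac1{|\beta_j|}.
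$$
The function $v$ is harmonic on $\D(\rho+1/L)$.
It is non-negative on $\D(R)$, by the maximum principle for $h/\prod\beta_j$.
Choose $z_0$ with $|z_0|\le\rho$ and $u(z_0)\le2M$.
We have
$$
2\log\frac1{|\beta_j(z_0)|}\ge1-|\beta_j(z_0)|^2=\frac{(R^2-|\zeta_j|^2)(R^2-|z_0|^2)}{|R^2-\overline{\zeta_j}z_0|^2}\ge\frac1{2L^2}.
$$
Hence $m\le8ML^2$.
Harnack's inequality on $\D(\rho+1/L)$ gives $v(z)\le(2L)^2v(z_0)\le8ML^2$ for $|z|\le\rho$.

Remove the closed discs of radius $\varepsilon=1/(8ML^4)$ centered at the $\zeta_j$.
Their radii add up to at most $L^{-2}$.
At a remaining point $z$ with $|z|\le\rho$ we have $|\beta_j(z)|\ge\varepsilon/2$, and so
$$
u(z)\le8ML^2\bigl(1+\log(2/\varepsilon)\bigr).
$$
Moreover $u$ is non-negative and harmonic on the open disc of radius $\varepsilon$ about $z$.
By Harnack's inequality again, $|h'(z)/h(z)|=|\nabla u(z)|\le2u(z)/\varepsilon$.
Both bounds are at most a fixed power of $ML$.
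\end{proof}

\section{Proof of Proposition \ref{pro:step}}\label{sec:proofstep}

{\it Step 1. The differential field.}
For most $n$, Lemma \ref{lem:growth} applies to $y_n$ and gives $r_n\in[a,b)$ and $L_n=\log\|y_n\|_{r_n}$.
Then $L=(L_n)$ is a scale and $\|y_n\|_a\le e^{L_n}\le\|y_n\|_b$.
Put $\rho_n=r_n+1/L_n$.

Let $\mathcal R=\C[\eta_i^{(j)}\ ;\ 1\le i\le d,\ j\ge0]$ be the polynomial ring with the derivation $\delta\eta_i^{(j)}=\eta_i^{(j+1)}$.
Put $\eta_i=\eta_i^{(0)}$ and $\eta=\sum e_i\otimes\eta_i$.
For $P\in\mathcal R$, let $P[y_n]$ be the holomorphic function on $\D$ obtained by substituting the $j$-th derivative of the $i$-th coordinate of $y_n$ for $\eta_i^{(j)}$.
Thus $(\delta P)[y_n]=P[y_n]'$.
Since $\|y_n\|_{\rho_n+3/L_n}\le e^{2L_n}$, Cauchy's estimates show that each $P$ satisfies
\begin{equation}\label{eq:upper}
\log\|P[y_n]\|_{\rho_n+2/L_n}\le L_n^2\qquad\text{for most $n$.}
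\end{equation}
Consequently
$$
\mathfrak p=\{P\in\mathcal R\ ;\ (\|P[y_n]\|_{\rho_n})_n\text{ is negligible}\}
$$
is a proper ideal of $\mathcal R$.

Let $Q\in\mathcal R\setminus\mathfrak p$.
By \eqref{eq:upper}, Lemma \ref{lem:lower} applies to $Q[y_n]$ for most $n$, with $M$ a fixed power of $L_n$.
We obtain an exponent $N$ and finite unions $E_n(Q)$ of closed discs, with sum of radii at most $L_n^{-2}$, such that for most $n$
\begin{equation}\label{eq:lower}
|Q[y_n]|\ge\exp(-L_n^N),\qquad\left|\frac{Q[y_n]'}{Q[y_n]}\right|\le L_n^N\qquad\text{on }\{|z|\le\rho_n\}\setminus E_n(Q).
\end{equation}
For most $n$, two such exceptional sets cannot cover $\D(a)$.
It follows that $\mathfrak p$ is prime, and also that $(\|Q[y_n]\|_a)_n$ is not negligible if $Q\notin\mathfrak p$.
For $P\in\mathfrak p$, the sequence $\|P[y_n]'\|_a\le L_n\|P[y_n]\|_{\rho_n}$ is negligible, so $\delta P\in\mathfrak p$.

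The fraction field $F$ of $\mathcal R/\mathfrak p$ is therefore a differential field.
Let $G\subset A$ be the group given by Lemma \ref{lem:kolchin} for the image of $\eta$ in $\Lie A\otimes F$, and put $C'=C+G$.

\medskip

{\it Step 2. We have $C'\ne C$.}
Let $\lambda$ be a linear form on $\Lie A$ vanishing on $\Lie G$, and put $u=\lambda(\eta)\in\mathcal R$.
By Lemma \ref{lem:kolchin} (2), the image of $u$ in $F$ satisfies a monic equation over $F_{\log}$.
Clearing denominators, we get an identity
$$
u^m+\sum_{i=1}^m\Theta_i\left(\frac{\delta Q_1}{Q_1},\dots,\frac{\delta Q_l}{Q_l}\right)u^{m-i}=\frac{P}{(Q_1\cdots Q_l)^e}
$$
in the fraction field of $\mathcal R$.
Here $Q_1,\dots,Q_l\notin\mathfrak p$, $P\in\mathfrak p$, and the $\Theta_i$ are complex polynomials.

For most $n$ we have $2lL_n^{-2}<\rho_n-r_n$.
Hence some circle $|z|=t_n$ with $r_n\le t_n\le\rho_n$ avoids $E_n(Q_1)\cup\dots\cup E_n(Q_l)$.
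Substitute $y_n$ in the identity and restrict to this circle.
By \eqref{eq:lower}, for most $n$ the right hand side has modulus at most $1$, and the coefficients $\Theta_i$ are bounded by a fixed power of $L_n$.
Since the equation is monic, $\lambda\circ y_n$ is bounded on the circle by a fixed power of $L_n$.
The maximum principle gives the same bound for $\|\lambda\circ y_n\|_{r_n}$.

If $G\subset C$, this applies to every coordinate of $\pr_C\circ y_n=y_n$.
Then $e^{L_n}=\|y_n\|_{r_n}$ is bounded by a fixed power of $L_n$ for most $n$, which is absurd.
Hence $G\not\subset C$.

\medskip

{\it Step 3. The exceptional set.}
Put $Z'=\Sp_{C'}Z$.
As $Z$ is $C$-invariant, $Z'=\Sp_GZ$.
For a chart $\Spec S$, formula \eqref{eq:D} defines a derivation $D$ of $S\otimes\mathcal R$.
Let $J_S\subset S\otimes\mathcal R$ be the ideal generated by $\mathfrak p$ and by all $D^j\phi$, where $j\ge0$ and $\phi\in S$ vanishes on $Z$.

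Let $K$ be an algebraic closure of $F$.
The ideals generated by the images of $J_S$ in $S\otimes K$ are preserved by $D$, and by the Leibniz rule they agree on overlaps.
Their zero set is thus a stable set $Y\subset Z_K$.
It is $G$-invariant by Lemma \ref{lem:kolchin} (1), so $Y\subset Z'_K$.

Let $\psi\in S$ vanish on $Z'$.
By the Nullstellensatz, a power of $\psi$ lies in the ideal of $S\otimes F$ generated by the image of $J_S$.
Hence $Q\psi\in\sqrt{J_S}$ for some $Q\in\mathcal R\setminus\mathfrak p$.
There are finitely many charts, and in each of them the ideal of $Z'$ is finitely generated.
Taking a product, we find a single $Q\in\mathcal R\setminus\mathfrak p$ such that
\begin{equation}\label{eq:null}
Q\psi\in\sqrt{J_S}\quad\text{for every chart $\Spec S$ and every $\psi\in S$ vanishing on $Z'$.}
\end{equation}
We set $E_n=E_n(Q)$.

\medskip

{\it Step 4. Tangency of $(g_n)$ to $Z'$.}
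Let $z_n$ and $g_n$ be as in the proposition, with $(g_n)$ $L$-tangent to $Z$.
Let $\Spec S$ be a chart containing $x=\ulim g_n(z_n)$.
For $\Phi=\sum\phi_i\otimes P_i\in S\otimes\mathcal R$, put
$$
\Phi[g_n]=\sum(\phi_i\circ g_n)\,P_i[y_n].
$$
For most $n$ this is a holomorphic function near $z_n$.
Since $g_n'=y_n$, its derivative is $(D\Phi)[g_n]$.
The values $\Phi[g_n](z_n)$ form a moderate sequence, by \eqref{eq:upper} and because $\ulim\phi_i(g_n(z_n))=\phi_i(x)$.
Taylor expansion at $z_n$ therefore defines a ring homomorphism
$$
\tau:S\otimes\mathcal R\to\C_L[[t]],\qquad\tau(\Phi)=\sum_{j\ge0}\bigl((D^j\Phi)[g_n](z_n)\bigr)_n\,\frac{t^j}{j!}.
$$
It annihilates $\mathfrak p$, because $\delta\mathfrak p\subset\mathfrak p$ and $|z_n|\le\rho_n$.
It annihilates the other generators of $J_S$, because $(g_n)$ is $L$-tangent to $Z$.
On the other hand $\tau(Q)\ne0$, by \eqref{eq:lower} and $z_n\notin E_n$.
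Since $\C_L[[t]]$ is an integral domain, \eqref{eq:null} yields $\tau(\psi)=0$ for all $\psi\in S$ vanishing on $Z'$.
This says that $(g_n)$ is $L$-tangent to $Z'$ at $(z_n)$.

\medskip

{\it Step 5. Passage to $(\tilde g_n)$.}
By \eqref{eq:int} we have $\tilde g_n=g_n+\exp h_n$, where
$$
h_n(z)=\int_{z_n}^z(\pr_{C'}\circ y_n-y_n)\,d\zeta\in\Lie C' .
$$
The map $h_n$ vanishes at $z_n$, and its derivatives of each order at $z_n$ are moderate by \eqref{eq:upper}.
Let $\psi\in S$ vanish on $Z'$.
In multi-index notation for a basis of $\Lie C'$, Taylor's formula reads
$$
\psi\circ\tilde g_n=\sum_\alpha\frac{h_n^\alpha}{\alpha!}\,(\partial^\alpha\psi)\circ g_n\qquad\text{near }z_n .
$$
Only the terms with $|\alpha|\le j$ contribute to the $j$-th derivative at $z_n$.
Each $\partial^\alpha\psi$ vanishes on $Z'$, since $Z'$ is $C'$-invariant.
By Step 4, the sequence $(\psi\circ\tilde g_n)^{(j)}(z_n)$ is then a finite sum of products of a moderate and a negligible sequence.
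Hence it is negligible, and Proposition \ref{pro:step} is proved.
\hspace{\fill} $\square$

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\begin{lem}\label{lem:montel}
Let $g_n$ be holomorphic maps from $\D$ to a semi-abelian variety $A'$, and let $|z_n|\le s<1$.
Suppose that $\ulim\|g_n'\|_r<\infty$ for all $r<1$, and that $\ulim g_n(z_n)$ exists in $A'$.
Then a subsequence of $(g_n)$ converges locally uniformly to a holomorphic map $\D\to A'$.
\end{lem}

\begin{proof}
Any finitely many conditions which hold for most $n$ hold simultaneously for infinitely many $n$.
A diagonal choice thus gives a subsequence along which $g_n(z_n)$ stays in a compact set and the $g_n'$ are locally uniformly bounded.
By Montel's theorem we may assume that $z_n$, $g_n(z_n)$ and $g_n'$ all converge.
Now use \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1. Choice of $B$.}
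Consider the semi-abelian subvarieties $B\subset A$ for which $(\varpi_B\circ f_n)$ has a subsequence converging locally uniformly in $A/B$.
One of them is $A$ itself.
Choose one of least dimension, and replace $(f_n)$ by the corresponding subsequence.
Then (1) holds, and we claim that for any semi-abelian subvariety $B'$,
\begin{equation}\label{eq:min}
\text{if $(\varpi_{B'}\circ f_n)$ has a convergent subsequence, then $B\subset B'$.}
\end{equation}
Indeed, let $B''$ be the identity component of $B\cap B'$.
The homomorphism $A/B''\to A/B\times A/B'$ has finite kernel, so it is proper and injective on Lie algebras.
Along the given subsequence, the maps $\varpi_{B''}\circ f_n$ therefore have locally uniformly bounded derivatives, and their values at $0$ stay in a compact set.
By Lemma \ref{lem:montel}, a further subsequence converges.
The choice of $B$ forces $B''=B$, which proves \eqref{eq:min}.

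We shall prove (2) for the whole sequence $(f_n)$.
Suppose that it fails for some $\overline A$, $U$, $s$ and $\gamma$.
Passing to a subsequence, which preserves \eqref{eq:min}, we may assume the following for every $n$:
\begin{equation}\label{eq:fail}
\text{it is not true that $f_n(z)\in U$ for $\gamma$-almost all $z\in\D(s)$.}
\end{equation}

\medskip

{\it Step 2. A chain of subgroups.}
For $r<1$, let $\Lambda_r$ be the vector space of linear forms $\lambda$ on $\Lie A$ with $\ulim\|\lambda\circ f_n'\|_r<\infty$.
These spaces decrease as $r$ grows.
Hence there is $a\in(s,1)$ such that $\Lambda_r=\Lambda_a$ for all $r\in[a,1)$.
Fix radii $1>s_0>s_1>\dots>s_{d+1}=a$.

We construct semi-abelian subvarieties $0=C_0\subsetneq C_1\subsetneq\cdots$ as follows.
Given $C_i$, put
$$
Z_i=\Sp_{C_i}\overline X,\qquad y_{i,n}=\pr_{C_i}\circ f_n' .
$$
If $\ulim\|y_{i,n}\|_{s_{i+1}}<\infty$, we stop.
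Otherwise we apply Proposition \ref{pro:step} to $C_i$, $Z_i$, $(y_{i,n})_n$ and the radii $s_{i+1}<s_i$.
It gives a scale $L_i=(L_{i,n})_n$, a subgroup $C_{i+1}\supsetneq C_i$, and exceptional sets $E_{i,n}$.
Note that $\Sp_{C_{i+1}}Z_i=Z_{i+1}$ and $\pr_{C_{i+1}}\circ y_{i,n}=y_{i+1,n}$.

Since $\pr_A=0$, the construction stops at some $C_m$ with $m\le d$, and then
\begin{equation}\label{eq:bounded}
\ulim\|\pr_{C_m}\circ f_n'\|_a<\infty .
\end{equation}
The scales decrease: if $i+1<m$, then for most $n$
\begin{equation}\label{eq:scales}
e^{L_{i+1,n}}\le\|y_{i+1,n}\|_{s_{i+1}}\le\|y_{i,n}\|_{s_{i+1}}\le e^{L_{i,n}} .
\end{equation}

\medskip

{\it Step 3. A limit point in $\Sp_{C_m}\overline X$.}
For most $n$, the radii of the discs forming $\bigcup_{i<m}E_{i,n}$ add up to less than $\gamma$.
By \eqref{eq:fail}, we can choose $z_n\in\D(s)$ outside these discs with $f_n(z_n)\notin U$.
As $U$ is open, the point $x=\ulim f_n(z_n)\in\overline X$ does not belong to $U$.

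We claim that $x\in Z_m$.
This is clear if $m=0$, so let $m\ge1$.
Put
$$
g_{i,n}(z)=f_n(z_n)+\exp\int_{z_n}^zy_{i,n}(\zeta)\,d\zeta\qquad(0\le i\le m).
$$
The maps $g_{0,n}=f_n$ take values in $Z_0=\overline X$, so $(g_{0,n})$ is $L_0$-tangent to $Z_0$ at $(z_n)$.
Suppose that $i<m$ and that $(g_{i,n})$ is $L_i$-tangent to $Z_i$ at $(z_n)$.
By Proposition \ref{pro:step}, $(g_{i+1,n})$ is $L_i$-tangent to $Z_{i+1}$ at $(z_n)$.
If $i+1<m$, it is also $L_{i+1}$-tangent, by \eqref{eq:scales}.
By induction, $(g_{m,n})$ is $L_{m-1}$-tangent to $Z_m$ at $(z_n)$.
Since $g_{m,n}(z_n)=f_n(z_n)$, we get $x\in Z_m$, that is, $x+C_m\subset\overline X$.

\medskip

{\it Step 4. Proof of (2).}
Lemma \ref{lem:drift} provides a subtorus $T'\subset A$ fixing $x$ such that $\ulim\varpi_{T'}(f_n(z_n))$ exists in $A/T'$.
Put $B'=C_m+T'$.
Then $\ulim\varpi_{B'}(f_n(z_n))$ exists in $A/B'$.
By \eqref{eq:bounded}, every linear form vanishing on $\Lie B'$ lies in $\Lambda_a$, hence in $\Lambda_r$ for all $r<1$.
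Lemma \ref{lem:montel} now shows that $(\varpi_{B'}\circ f_n)$ has a convergent subsequence.
Thus $B\subset B'$ by \eqref{eq:min}, and
$$
x+B\subset x+T'+C_m=x+C_m\subset\overline X .
$$
This means that $x\in\Sp_B\overline X\subset U$, contrary to Step 3.
Hence (2) holds.

\medskip

{\it Step 5. We have $B\ne A$.}
By Lemma \ref{lem:proper}, some equivariant compactification satisfies $\Sp_A\overline X=\emptyset$.
If $B=A$, we may apply (2) to it with $U=\emptyset$ and $\gamma=s$.
Then $\D(s)$ is covered by discs whose radii add up to less than $s$.
Comparing areas shows that this is impossible.
\end{proof}

\appendix

\section{Semi-abelian varieties}\label{sec:app}

The following facts are standard; see \cite[Sec.~5.4]{Bri} and \cite[Ch.~5]{NW}.
A semi-abelian variety is an extension
$$
0\to T\to A\overset{\pi}{\to}A_0\to0
$$
of an abelian variety $A_0$ by a torus $T=\mathbb G_m^l$, and $\pi$ is a Zariski locally trivial $T$-torsor.
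Over an algebraically closed field of characteristic zero, connected closed subgroups and quotients of semi-abelian varieties are semi-abelian, and torsion points are Zariski dense.
If $K\supset\C$ is algebraically closed, every torsion point of $A_K$ is a $\C$-point.
It follows that every connected closed subgroup of $A_K$ comes from a semi-abelian subvariety of $A$.
If $\overline T$ is an equivariant compactification of $T$, then the associated bundle $(\overline T\times A)/T$ over $A_0$, with fiber $\overline T$, is an equivariant compactification of $A$.

We also use the description of normal equivariant compactifications of $T$ by fans, which rests on Sumihiro's theorem \cite[Thm~1.5, Prop.~1.6]{Oda}.
Each point of such a compactification lies in the orbit attached to a cone $\sigma$, inside the affine open set $U_\sigma$.
The characters in $\sigma^\perp$ are invertible regular functions on $U_\sigma$.
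Their common kernel is a subtorus, and it is the stabilizer of the point.

The two lemmas below have counterparts in \cite[Sec.~12]{Y26}, where they are proved differently.

\begin{lem}\label{lem:drift}
Let $\overline A$ be an equivariant compactification, let $p_n\in A$, and put $x=\ulim p_n\in\overline A$.
Then some subtorus $T'\subset T$ fixes $x$ and is such that $\ulim\varpi_{T'}(p_n)$ exists in $A/T'$.
\end{lem}

\begin{proof}
Since $A_0$ is compact, we can write $p_n=t_n+q_n$, with $t_n\in T$ and with $q_n$ in a compact subset of $A$.
Put $q=\ulim q_n\in A$.
Let $\nu:\widetilde T\to\overline A$ be the normalization of the closure of $T$ in $\overline A$.
Then $\widetilde T$ is a normal equivariant compactification of $T$, and $\nu$ is $T$-equivariant.
Put $\tilde x=\ulim t_n\in\widetilde T$, and let $T'$ be the stabilizer of $\tilde x$.
By the description above, $T'$ is a subtorus, and every character of $T/T'$ is an invertible regular function near $\tilde x$.
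Hence $t_n$ has a limit in $T/T'$ along $\mathfrak U$, and so $p_n$ has a limit in $A/T'$.
Finally, $T'$ fixes $x=\nu(\tilde x)+q$.
\end{proof}

\begin{lem}\label{lem:proper}
For a closed subvariety $X\ne A$, there is an equivariant compactification $\overline A$ in which $\Sp_A\overline X=\emptyset$.
\end{lem}

\begin{proof}
Take a non-empty affine open set $\Omega\subset A_0$ with $\pi^{-1}(\Omega)=T\times\Omega$.
Some non-zero regular function on $T\times\Omega$ vanishes on $X$.
Write it as $\sum_{j=0}^Nc_j\chi_j$, where the $\chi_j$ are distinct characters of $T$ and $0\ne c_j\in\mathcal O(\Omega)$.
Let $\overline T$ be the closure of the image of
$$
T\to(\mathbb P^1)^l\times\mathbb P^N,\qquad t\mapsto\bigl(t,[\chi_0(t):\dots:\chi_N(t)]\bigr),
$$
and put $\overline A=(\overline T\times A)/T$.
The part of $\overline A$ over $\Omega$ is $\overline T\times\Omega$.
There $\overline X$ satisfies the equation $\sum c_j\xi_j=0$, where the $\xi_j$ are the homogeneous coordinates of $\mathbb P^N$.

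Suppose that $x+A\subset\overline X$.
After translating $x$, we may assume that it lies over a point $w\in\Omega$ at which no $c_j$ vanishes.
The inclusion $x+T\subset\overline X$ gives $\sum c_j(w)\xi_j(x)\chi_j(t)=0$ for all $t\in T$.
Distinct characters are linearly independent, so all $\xi_j(x)$ vanish.
This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{Blo1} A. Bloch, Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires, Ann. Sci. \'Ecole Norm. Sup. 43 (1926), 309--362.

\bibitem{Blo2} A. Bloch, Sur les syst\`emes de fonctions uniformes satisfaisant \`a l'\'equation d'une vari\'et\'e alg\'ebrique dont l'irr\'egularit\'e d\'epasse la dimension, J. Math. Pures Appl. 5 (1926), 19--66.

\bibitem{Bri} M. Brion, Some structure theorems for algebraic groups, Proc. Sympos. Pure Math. 94, Amer. Math. Soc., 2017, 53--126.

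\bibitem{Bui} A. Buium, \emph{Differential algebraic groups of finite dimension}, Lecture Notes in Math. 1506, Springer, 1992.

\bibitem{Car} H. Cartan, Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires et leurs applications, Ann. Sci. \'Ecole Norm. Sup. 45 (1928), 255--346.

\bibitem{EXZ} A. Eremenko, Z. Xu and T. Zhang, The modified Cartan conjecture, arXiv:2609.23674.

\bibitem{Kap} I. Kaplansky, \emph{An introduction to differential algebra}, Hermann, 1957.

\bibitem{Ka} Y. Kawamata, On Bloch's conjecture, Invent. Math. 57 (1980), 97--100.

\bibitem{Kol} E.~R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem{Lan} S. Lang, \emph{Introduction to complex hyperbolic spaces}, Springer, 1987.

\bibitem{LR} A.~H. Lightstone and A. Robinson, \emph{Nonarchimedean fields and asymptotic expansions}, North-Holland, 1975.

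\bibitem{N81} J. Noguchi, Lemma on logarithmic derivatives and holomorphic curves in algebraic varieties, Nagoya Math. J. 83 (1981), 213--233.

\bibitem{NW} J. Noguchi and J. Winkelmann, \emph{Nevanlinna theory in several complex variables and Diophantine approximation}, Springer, 2014.

\bibitem{O} T. Ochiai, On holomorphic curves in algebraic varieties with ample irregularity, Invent. Math. 43 (1977), 83--96.

\bibitem{Oda} T. Oda, \emph{Convex bodies and algebraic geometry}, Springer, 1988.

\bibitem{Pil} A. Pillay, Algebraic $D$-groups and differential Galois theory, Pacific J. Math. 216 (2004), 343--360.

\bibitem{Y19} K. Yamanoi, Pseudo Kobayashi hyperbolicity of subvarieties of general type on abelian varieties, J. Math. Soc. Japan 71 (2019), 259--298.

\bibitem{Y26} K. Yamanoi, Bloch's principle for holomorphic maps into subvarieties of semi-abelian varieties, Publ. Res. Inst. Math. Sci. 62 (2026), 455--628; arXiv:2304.05715. Numbers refer to the arXiv version.

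\bibitem{Zal} L. Zalcman, A heuristic principle in complex function theory, Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}

\end{document}
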